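# Residual-Driven Probing and Global Sensorless Tracking of Permanent Magnet Synchronous Motors

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper presents a sensorless controller that achieves global asymptotic speed tracking for the surface-mount permanent magnet synchronous motor. Only the stator currents are measured, and the load torque is unknown. The controller combines a flux observer with a square-wave probing voltage, whose amplitude is set by a measured residual and vanishes asymptotically. For known stator resistance, the speed error tends to zero from every initial condition and for every smooth bounded reference, including standstill and reversals. No excitation of the rotor is assumed. For unknown resistance, we prove global speed tracking and field orientation for every such reference that does not rest for arbitrarily long times. Position and resistance are not jointly observable in general, but we show that the remaining ambiguity is harmless. All gain conditions are explicit.

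**Index Terms**—permanent magnet synchronous motor, sensorless control, global output feedback, persistency of excitation.

## I. Introduction

*Sensorless control* of a permanent magnet synchronous motor (PMSM) is the task of controlling its speed from electrical measurements alone. It is a benchmark of nonlinear output feedback. The rotor position is needed to produce torque, yet in a surface-mount machine it cannot be observed at standstill [1]. Moreover, the load is unknown and the stator resistance varies with temperature.

The *estimation* part of the problem is well understood. The gradient observer of [2] was followed by globally convergent observers for surface-mount machines [3]–[5] and interior-magnet machines [6], and by a semi-global hybrid observer [7]. These results assume that the rotor motion is sufficiently exciting. If the resistance is unknown, even a rotating machine can admit indistinguishable pairs of position and resistance [8].

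The *closed-loop* problem is harder, because the excitation must be generated by a controller that relies on a possibly wrong estimate. Such a controller can stall the rotor, after which the estimate never improves. Global regulation is available when the position is measured [9]. For sensorless drives, the convergence guarantees with unknown load [10], [11], and with additional parameter uncertainty [12], [13], are local or regional. To our knowledge, global sensorless tracking with unknown load has remained open, even for known resistance.

Here we solve this problem for the standard surface-mount model with viscous friction, and we extend the solution to unknown resistance. The analysis rests on three observations.

1. A probing voltage with *jumps* cannot be cancelled by the continuous signals in the loop. Hence an arbitrarily weak probe rules out a stall.
2. There is a measurable residual whose vanishing implies correct speed, even when the position and resistance estimates are wrong.
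3. If this residual drives a one-directional search for the resistance, then a sufficiently slow search cannot cross the true value.

Unlike the closed-loop results above, ours hold for all initial conditions of the motor and the controller. We assume known inductance, magnet flux, inertia and friction, together with known bounds on the uncertain quantities. Salient machines are not covered.

Section II introduces the model and the controller. Section III analyzes the closed loop and proves the main result for known resistance. Section IV treats unknown resistance. Section V discusses the implementation and two examples, and Section VI concludes.

## II. Model Description

### A. Preliminaries and Notation

Two-phase quantities are complex numbers, $j$ is the imaginary unit, and $\langle u,w\rangle:=\operatorname{Re}(\bar u w)$. We write $(a)_+:=\max\{a,0\}$. Differential relations for locally Lipschitz functions hold almost everywhere. The symbols $c$ and $C$ denote positive constants that may change from line to line. They may depend on the parameters, the gains and the reference, but not on time or on the initial condition.

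### B. Motor Model and Control Objective

Let $\theta$ and $\omega$ be the electrical rotor angle and speed, and set $x:=e^{j\theta}$. We divide the electrical equation by the magnet flux and the mechanical equation by the torque constant. In the stationary frame, the motor is then described by (see, e.g., [2], [10])

$$
\dot x=j\omega x,\qquad L\dot i=v-Ri-\dot x,\qquad J\dot\omega=\operatorname{Im}(\bar x i)-B\omega-\tau. \tag{1}
$$

The voltage $v\in\mathbb C$ is the input, and the current $i\in\mathbb C$ is the only measurement. The rotor-frame current is $I=I_d+jI_q:=\bar x i$. The objectives are *speed tracking*, $\omega-\omega_r\to0$, and *field orientation*, $I_d\to0$.

**Assumption 1 (Data).** The constants $L,J,B>0$ are known. The resistance $R$ and the load $\tau$ are unknown constants with $|R-R_0|\le\Delta$ and $|\tau|\le\tau_M$, where $R_0,\Delta,\tau_M\geq0$ are known. The reference $\omega_r$ is twice differentiable, $|\omega_r|,|\dot\omega_r|,|\ddot\omega_r|\le c_r$, and $\ddot\omega_r$ is globally Lipschitz.

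**Definition 1 (Non-resting reference).** The reference is *non-resting* if there are $T_r,\mu_r>0$ such that every interval of length $T_r$ in $[0,\infty)$ contains a time at which $|\omega_r|\ge\mu_r$.

A non-resting reference may stop and reverse. The controller does not use $T_r$ or $\mu_r$.

### C. Controller and Closed-Loop Dynamics

Fix arbitrary $\alpha,\gamma,h>0$. Given a resistance estimate $\hat R$, let $g:=v-\hat Ri-L\dot i$. Section V shows that $\dot i$ is never needed. The *flux observer* has states $m,\hat x\in\mathbb C$ and $y\in\mathbb R$:

$$
\begin{aligned}
\dot m&=g-\alpha m, & \nu&:=\tfrac12|m|^2+y-\langle m,\hat x\rangle,\\
\dot y&=-\alpha y+\tfrac{\alpha}{2}|m|^2, & q&:=(|\hat x|^2-1)_+,\\
\dot{\hat x}&=g+\gamma\nu m-\gamma q\hat x. &&
\end{aligned}\tag{2}
$$

Let $\operatorname{sat}$ denote saturation to $[-\tau_M,\tau_M]$, and define

$$
x_s:=\frac{\hat x}{\max\{1,|\hat x|\}},\qquad f_r:=J\dot\omega_r+B\omega_r,\qquad b:=f_r+\operatorname{sat}z.
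$$

The *voltage law* and the *load estimate* $z\in\mathbb R$ are

$$
\begin{aligned}
v&=(\hat R-K)i+x_sW+\varepsilon p\,s(t),\\
W&:=j\omega_r+j(K+j\omega_rL)b+jL\dot f_r,\\
\dot z&=k\big[\operatorname{sat}z-z+(1+BK)\big(\operatorname{Im}(\bar x_si)-b\big)\big].
\end{aligned}\tag{3}
$$

Here $s(t):=j^{\lfloor t/h\rfloor}$ is a square wave of period $4h$. The *probing amplitude* $p\in[0,1]$ and the *search angle* $\chi\in\mathbb R$ obey

$$
\dot p=-p+\min\{1,\rho\},\qquad \rho:=|i-jbx_s|+\big||\hat x|-1\big|+|\nu|, \tag{4}
$$

$$
\hat R=R_0+\Delta\sin\chi,\qquad \dot\chi=\frac{p}{1+\chi^2}. \tag{5}
$$

The interval $[0,1]$ is invariant under (4). If $\Delta=0$, then $\hat R=R$ and $\chi$ is omitted. With $\tilde R:=\hat R-R$, equations (1) and (3) give

$$
g=\dot x-\tilde Ri,\qquad L\dot i=-(K-\tilde R)i+x_sW+\varepsilon ps-j\omega x. \tag{6}
$$

The closed-loop vector field is locally Lipschitz in the state and piecewise continuous in time. We collect all states except $\chi$ in $\xi:=(x,i,\omega,m,y,\hat x,z,p)$.

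To specify the gains, define

$$
b_M:=(J+B)c_r+\tau_M,\qquad w_M:=1+c_r+(1+L+Lc_r)b_M,\qquad c_0:=\min\Big\{\frac{B}{4J},\frac1{6L}\Big\},
$$

$$
\Omega:=\frac1J\Big(1+\frac{\tau_M+3w_M}{c_0}\Big),\qquad M:=L\Big(3\Omega+2c_r+\frac{4b_M}{B}\Big)+\frac4B+6.
$$

Throughout the paper, Assumption 1 holds and

$$
K>\max\{4\Delta,\,M,\,4BL\Omega M\},\qquad 0<k\le\frac{B}{12B^2L+16J},\qquad 0<\varepsilon\le\min\Big\{1,\frac1{24B}\Big\}. \tag{7}
$$

None of the bounds in (7) depends on the gains, so (7) can always be met.

**Remark 1 (Origin of the components).** The filtered regression in (2) is of the type introduced in [4], [5], and the term $q\hat x$ follows the convexification in [3]. The use of friction together with a large current gain appears in [9]. Square-wave injection is a standard way to detect magnetic saliency [14]. The model (1) has no saliency, and here the probe acts through the rotor mechanics. Excitation that vanishes with the error goes back to [15], [16], and (5) is a search in the spirit of universal adaptive stabilization [17].

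## III. Closed-Loop Analysis

In this section, $\hat R$ is any continuous signal with values in $[R_0-\Delta,R_0+\Delta]$. We first bound the solutions and their errors. We then study their limit trajectories and deduce convergence.

### A. Boundedness and Error Dynamics

**Proposition 1 (Ultimate boundedness).** *All solutions exist for all positive times. There is a compact set $\mathcal K$, independent of the initial condition and of $\hat R(\cdot)$, such that $\xi(t)\in\mathcal K$ for all large $t$. On $\mathcal K$ we have $|\omega|\le\Omega$.*

The proof is in the Appendix. Next, define

$$
\tilde x:=\hat x-x,\qquad \zeta:=\langle x,m\rangle-\tfrac12|m|^2-y,
$$

$$
V:=\tfrac12|\tilde x|^2+\frac{\gamma}{2\alpha}\zeta^2,\qquad D:=\langle m,\tilde x\rangle^2+\zeta^2+q^2.
$$

**Lemma 1 (Observer errors).** *While $\xi\in\mathcal K$,*

$$
\dot V\le-\frac\gamma2D+C|\tilde R|\sqrt V,\qquad |\dot{\tilde x}|+|\dot\zeta|\le C\big(\sqrt D+|\tilde R|\big). \tag{8}
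$$

*Proof.* By definition, $\nu=-\langle m,\tilde x\rangle-\zeta$. Using (2), (6) and $\langle x,\dot x\rangle=0$, we obtain

$$
\dot\zeta=-\alpha\zeta-\tilde R\langle x-m,i\rangle,\qquad
\dot{\tilde x}=-\gamma m\big(\langle m,\tilde x\rangle+\zeta\big)-\gamma q\hat x-\tilde Ri.
$$

This gives the second inequality. It also gives

$$
\dot V\le-\gamma\big(\langle m,\tilde x\rangle^2+\zeta\langle m,\tilde x\rangle+\zeta^2+q\langle\hat x,\tilde x\rangle\big)+C|\tilde R|\sqrt V.
$$

The first three terms in the bracket sum to at least $(\langle m,\tilde x\rangle^2+\zeta^2)/2$. If $q>0$, then $\langle\hat x,\tilde x\rangle\ge|\hat x|(|\hat x|-1)\ge q/2$. The first inequality follows. ∎

For the tracking errors, set

$$
b^\circ:=f_r+\tau,\qquad \tilde I:=I-jb^\circ,\qquad \tilde\omega:=\omega-\omega_r,\qquad \tilde z:=z-\tau,
$$

$$
\psi:=\tilde z-kJ\tilde\omega+kBL\tilde I_q,\qquad
N:=\max\Big\{|\psi|,\ \frac{|\tilde I|}{3},\ \frac{B|\tilde\omega|}{4},\ 4BL\Omega|I_d|,\ \frac p6\Big\},
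$$

where $\tilde I_q:=\operatorname{Im}\tilde I$.

**Proposition 2 (Tracking errors).** *We have $|\tilde z|\le5N/4$. While $\xi\in\mathcal K$,*

$$
\dot N\le-cN+C\big(\sqrt V+|\tilde R|\big). \tag{9}
$$

The proof is a small-gain argument and is given in the Appendix. By (9), the tracking errors and the probe vanish once the estimates converge.

### B. Limit Trajectories

We use limiting equations in the sense of [18]. Consider solutions that lie in $\mathcal K$ on intervals $[t_n-n,t_n+n]$ with $t_n\in4h\mathbb Z$. Suppose that their resistance errors, shifted by $t_n$, converge locally uniformly to a constant.

The shifted states and the shifted triples $(\omega_r,\dot\omega_r,\ddot\omega_r)$ are bounded and equi-Lipschitz, and the shift leaves $s$ unchanged. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly on $\mathbb R$. Passing to the limit in the integral form of the equations yields a solution of (1)–(4) on $\mathbb R$. It has values in $\mathcal K$, a constant $\tilde R$, and a limit reference that we again denote by $\omega_r$. We call it a *limit trajectory*.

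Two consequences will be used.

- If the original reference is non-resting, then no limit reference vanishes identically.
- Suppose that $\hat R$ converges along a given solution. If a continuous function of $(\xi,\omega_r)$ vanishes on all limit trajectories obtained from that solution with $t_n\to\infty$, then it tends to zero along the solution.

The next result shows that zero residual certifies the true speed, whatever the resistance error.

**Proposition 3 (Zero residual implies tracking).** *On a limit trajectory with $p\equiv0$, we have $\omega\equiv\omega_r$. If in addition $\omega_r\not\equiv0$, then $I_d\equiv0$ and $\hat x\equiv x$ or $\hat x\equiv-x$. If $\omega_r$ is not constant, then $\tilde R=0$.*

*Proof.* By (4), $\rho\equiv0$. Thus $|\hat x|=1$, $x_s=\hat x$, $\nu=q=0$ and $i=jb\hat x$. The equation for $z$ becomes $\dot z=k(\operatorname{sat}z-z)$. Its solutions that are bounded on $\mathbb R$ are constants in $[-\tau_M,\tau_M]$. Hence $\dot b=\dot f_r$. Now (2) and (3) give

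$$
\dot{\hat x}=g=-Ki+\hat xW-L\dot i=j\omega_r(1+jLb)\hat x-jLb\,\dot{\hat x}.
$$

Since $1+jLb\neq0$, it follows that $\dot{\hat x}=j\omega_r\hat x$.

Write $x=e^{j\varphi}\hat x$ with $\varphi$ continuous, so that $\dot\varphi=\omega-\omega_r$. The identity $g=\dot x-\tilde Ri$ and the mechanical equation become

$$
\omega e^{j\varphi}=\omega_r+\tilde Rb,\qquad J\dot\omega+B\omega+\tau=b\cos\varphi. \tag{10}
$$

Suppose that the open set $\{\sin\varphi\ne0\}$ has a component $\mathcal J$. On $\mathcal J$, the imaginary part of the first equation in (10) gives $\omega=0$. Therefore $\dot\varphi=-\omega_r=\tilde Rb$ and $b\cos\varphi=\tau$, whence

$$
\frac{d}{dt}\sin\varphi=\tilde R\tau\quad\text{on }\mathcal J.
$$

So $\sin\varphi$ is affine, bounded and nowhere zero on $\mathcal J$, and it tends to zero at each finite endpoint. This is possible only if $\mathcal J=\mathbb R$ and $\sin\varphi$ is constant. In that case $\varphi$ is constant and $\omega\equiv\omega_r\equiv0$.

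Otherwise $\sin\varphi\equiv0$, so $\varphi$ is a constant multiple of $\pi$. Then $\omega\equiv\omega_r$, $\hat x=\pm x$ and $i=\pm jbx$, which gives $I_d\equiv0$.

Finally, let $\omega_r$ be non-constant. Then $f_r$ is non-constant, because the only bounded solution of $J\dot\omega_r+B\omega_r=\text{const}$ on $\mathbb R$ is constant. If $\hat x=-x$, the second equation in (10) reads $f_r+\tau=-f_r-z$, which is a contradiction. Hence $\hat x=x$, and the first equation gives $\tilde Rb\equiv0$. Since $b=f_r+z\not\equiv0$, we conclude that $\tilde R=0$. ∎

**Proposition 4 (No stall).** *Consider a limit trajectory with $\tilde R=0$ on which $\langle a,m\rangle\equiv0$ for some constant $a\in\mathbb C\setminus\{0\}$. Then $\omega\equiv\omega_r\equiv0$ and $p\equiv0$.*

*Proof.* Since $\dot m=\dot x-\alpha m$, the quantity $\langle a,x\rangle$ is constant. A line meets the unit circle in at most two points, so $x$ is constant. Hence $\omega\equiv0$ and $\operatorname{Im}(\bar xi)\equiv\tau$. By (6),

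$$
\operatorname{Im}\big(\bar x\,(x_sW+\varepsilon ps)\big)=K\tau
$$

between the jumps of $s$. The functions $x_sW$ and $p$ are continuous, whereas $s$ jumps by $j^{\,n-1}(j-1)$ at time $nh$. Comparing one-sided limits gives

$$
p(nh)\operatorname{Im}\big(\bar x\,j^{\,n-1}(j-1)\big)=0\qquad\text{for all }n\in\mathbb Z.
$$

Consecutive jumps are orthogonal, so the second factor cannot vanish for two consecutive $n$. Thus $p$ vanishes at arbitrarily large times. Since $p$ is bounded on $\mathbb R$, (4) yields

$$
p(t)=\int_{-\infty}^te^{-(t-\sigma)}\min\{1,\rho(\sigma)\}\,d\sigma.
$$

Therefore a zero of $p$ forces $p=0$ at all earlier times, and so $p\equiv0$. Proposition 3 now gives $\omega_r\equiv\omega\equiv0$. ∎

### C. Convergence Analysis

Proposition 4 shows that the closed loop generates its own excitation. The next statement quantifies this, uniformly in the estimation error.

**Proposition 5 (Fading memory).** *Let the reference be non-resting. There are $\varrho,c_1,C_1>0$ with the following property. If $\xi\in\mathcal K$ and $|\tilde R|\le\varrho$ on $[t_1,t]\subset[0,\infty)$, then*

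$$
N(t)+\sqrt{V(t)}\le C_1\Big(e^{-c_1(t-t_1)}+\sup_{t_1\le\sigma\le t}e^{-c_1(t-\sigma)}|\tilde R(\sigma)|\Big). \tag{11}
$$

*The constants do not depend on $t_1$, on the solution, or on $\hat R(\cdot)$.*

The proof is in the Appendix. We can now state the main result for known resistance.

**Theorem 1 (Main result: global sensorless tracking).** *Consider (1)–(4) with $\Delta=0$, under Assumption 1 and (7). For every initial condition, $\xi$ and $v$ are bounded, and the following hold.*

1. *For every reference, $\omega-\omega_r\to0$ and $p\to0$.*
2. *If $\omega_r\not\to0$, then also $\hat x-x\to0$, $I_d\to0$ and $z\to\tau$.*
3. *If $\omega_r$ is non-resting, then all these errors decay exponentially, at a rate independent of the initial condition.*

*Proof.* Boundedness follows from Proposition 1 and (3). By (8) with $\tilde R=0$, the function $V$ is eventually nonincreasing, so it has a limit $V_\infty$.

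If $V_\infty=0$, then (9) gives $N\to0$, and all the limits in statements 1 and 2 hold.

Suppose that $V_\infty>0$. On every limit trajectory of the solution, $V\equiv V_\infty$, and hence $D\equiv0$ by (8). Thus $\zeta\equiv0$, $\tilde x$ is a nonzero constant, and $\langle m,\tilde x\rangle\equiv0$. By Proposition 4, $\omega\equiv\omega_r\equiv0$ and $p\equiv0$ on each of these trajectories. Consequently, $\omega$, $\omega_r$ and $p$ tend to zero along the solution. This proves statement 1, and it shows that the case $V_\infty>0$ cannot occur in statement 2.

Statement 3 is (11) with $\tilde R=0$. ∎

**Remark 2 (Interpretation).** First, statement 1 imposes no excitation condition on the rotor or on the reference. The position estimate can fail to converge only if the reference tends to zero, and the speed is tracked even then. Second, the probing gain $\varepsilon$ and the step length $h$ can be arbitrarily small, since Proposition 4 uses only the presence of jumps. Last, the theorem covers all initial states of the controller, so it applies again after any disturbance of finite duration.

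## IV. Unknown Stator Resistance

We now let $\Delta>0$ and activate the search (5). The search may stop at a wrong resistance, but by Proposition 3 this does not affect the control objectives. It remains to prove that the search does stop.

**Theorem 2 (Global tracking with unknown resistance).** *Consider (1)–(5) with $\Delta>0$, under Assumption 1 and (7), and let the reference be non-resting. For every initial condition, all states and $v$ are bounded, $\hat R$ converges, and*

$$
\omega-\omega_r\to0,\qquad I_d\to0,\qquad p\to0,\qquad \hat x^2-x^2\to0.
$$

*If in addition $\dot\omega_r\not\to0$, then $\hat R\to R$, $\hat x-x\to0$ and $z\to\tau$.*

*Proof.* By Proposition 1, $\xi(t)\in\mathcal K$ for all large $t$. The angle $\chi$ is nondecreasing and continuously differentiable. We first show that it is bounded.

Suppose that $\chi\to\infty$, and put $\varsigma_0:=\varrho/\Delta$. The equation $R_0+\Delta\sin\chi^\star=R$ has arbitrarily large solutions. For a large solution $\chi^\star$, let $t_1<t_2$ be the first times at which $\chi$ equals $\chi^\star-\varsigma_0$ and $\chi^\star$, respectively. We take $\chi^\star$ so large that $\chi^\star-\varsigma_0>0$ and $\xi\in\mathcal K$ from time $t_1$ on.

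On $[t_1,t_2]$, the gap $\varsigma:=\chi^\star-\chi$ satisfies $|\tilde R|\le\Delta\varsigma\le\varrho$. Define

$$
S(t):=\sup_{t_1\le\sigma\le t}e^{-c_1(t-\sigma)}\varsigma(\sigma)\ \ge\ \varsigma_0e^{-c_1(t-t_1)}.
$$

By (11) and $p\le6N$, we have $p\le C_2S$ with $C_2:=6C_1(\varsigma_0^{-1}+\Delta)$. This constant does not depend on $\chi^\star$. Hence

$$
\dot\varsigma\ge-\mu S\quad\text{on }[t_1,t_2],\qquad \mu:=\frac{C_2}{1+(\chi^\star-\varsigma_0)^2}.
$$

Choose $\chi^\star$ so large that $\mu<c_1$.

Let $t'\le t_2$ be the largest time such that $e^{c_1t}\varsigma(t)$ is nondecreasing on $[t_1,t']$. Then $S(t')=\varsigma(t')>0$, and in particular $t'<t_2$. At time $t'$,

$$
\dot\varsigma+c_1\varsigma\ge(c_1-\mu)\varsigma>0.
$$

By continuity, $e^{c_1t}\varsigma(t)$ keeps increasing beyond $t'$. This contradicts the definition of $t'$.

Thus $\chi$ has a finite limit, and so does $\hat R$. By (5), $p$ is integrable on $[0,\infty)$. Since $|\dot p|\le1$, it follows that $p\to0$. Every limit trajectory of the solution therefore has $p\equiv0$ and $\omega_r\not\equiv0$. By Proposition 3, it satisfies $\omega\equiv\omega_r$, $I_d\equiv0$ and $\hat x^2\equiv x^2$. This proves the first set of limits.

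If $\dot\omega_r\not\to0$, then some limit reference is non-constant. Proposition 3 then shows that $\tilde R\to0$. By (11), $N\to0$ and $V\to0$, which gives the remaining limits. ∎

**Remark 3 (Scope).** Theorem 2 does not cover references that rest for arbitrarily long times. Both theorems assume exact measurements and use $B>0$. A persistent measurement error can keep $p$ positive and make $\chi$ drift, and we do not analyze this effect. The bounds (7) are sufficient and conservative.

## V. Implementation and Examples

### A. Derivative-Free Implementation

Use $m_a:=m+Li$ and $x_a:=\hat x+Li$ as controller states. The first and last equations of (2) become

$$
\dot m_a=v-\hat Ri-\alpha m,\qquad \dot x_a=v-\hat Ri+\gamma\nu m-\gamma q\hat x,
$$

with $m=m_a-Li$ and $\hat x=x_a-Li$. The controller thus has eight real states. It does not differentiate the current and contains no algebraic loop.

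### B. Stall Without Probing

Let $\varepsilon=\Delta=\tau=0$, and let $\omega_r\ne0$ be constant. Take any constant $x$, together with $i=\omega=m=y=\hat x=0$ and $p=1$. Let $z$ solve

$$
z-\operatorname{sat}z+(1+BK)(B\omega_r+\operatorname{sat}z)=0.
$$

A solution exists because the left-hand side is continuous in $z$ and onto $\mathbb R$. This state is a closed-loop equilibrium with $v=0$, so the motor never starts. Hence Theorem 1 fails for $\varepsilon=0$.

### C. Correct Tracking With Wrong Estimates

Let $\omega_r\neq0$ be constant, with $\tau+B\omega_r\ne0$. Consider $x=e^{j\omega_rt}$, $\omega=\omega_r$, $i=j(\tau+B\omega_r)x$, $p=0$ and

$$
\hat x=-x,\qquad z=-\tau-2B\omega_r,\qquad \tilde R=\frac{2\omega_r}{\tau+B\omega_r},\qquad m=\frac{j\omega_r\hat x}{\alpha+j\omega_r},\qquad y=\frac{|m|^2}{2}.
$$

Substitution shows that this is a closed-loop solution whenever $|z|\le\tau_M$ and $|R+\tilde R-R_0|\le\Delta$. It realizes the constant-speed ambiguity of [8]. The position estimate is off by $\pi$, and the resistance estimate is wrong, yet $\omega=\omega_r$ and $I_d=0$. Thus $\hat x^2-x^2\to0$ cannot be replaced by $\hat x-x\to0$ in the first part of Theorem 2.

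## VI. Summary and Outlook

We proved global asymptotic speed tracking for the surface-mount PMSM with unknown load, using current measurements only. A vanishing square-wave probe removes the need for an excitation assumption on the rotor. A residual-driven search extends speed tracking and field orientation to unknown resistance for non-resting references. Open questions include salient and frictionless machines, unknown resistance during arbitrarily long stops, and performance under noise and prescribed voltage limits.

## Appendix: Proofs of Technical Results

*Proof of Proposition 1.* By (7), $K\ge\max\{1,4/B,4\Delta\}$. We also have $|x_s|\le1$, $|b|\le b_M$, $|\dot f_r|\le b_M$ and $|\tilde R|\le2\Delta$. Hence $|x_sW+\varepsilon ps|\le Kw_M$, and (1) and (6) give

$$
L\frac{d}{dt}|i|\le-\frac K2|i|+Kw_M+|\omega|,\qquad J\frac d{dt}|\omega|\le-B|\omega|+|i|+\tau_M.
$$

For $H:=J|\omega|+3L|i|/K$, it follows that

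$$
\dot H\le-\frac B4|\omega|-\frac12|i|+\tau_M+3w_M\le-c_0H+\tau_M+3w_M.
$$

Thus $H\le J\Omega$ eventually, which bounds $i$ and gives $|\omega|\le\Omega$.

By (6), $g$ is then bounded. The states $m$, $y$ and $z$ are, in this order, states of stable linear filters with bounded inputs. Finally,

$$
\frac12\frac d{dt}|\hat x|^2\le C|\hat x|-\gamma(|\hat x|^2-1)_+|\hat x|^2
$$

once $g$, $m$ and $y$ are within their ultimate bounds. All ultimate bounds are independent of the initial condition and of $\hat R(\cdot)$. The same inequalities, with constants depending on the initial condition, exclude finite escape times. Also $|\dot\chi|\le1$. ∎

*Proof of Proposition 2.* Put $\tilde\tau:=\operatorname{sat}z-\tau=b-b^\circ$, so that $|\tilde\tau|\le|\tilde z|$. Let $\delta:=\sqrt V+|\tilde R|$, and define

$$
d:=\bar x\big((x_s-x)W+\tilde Ri+\varepsilon ps\big),\qquad d':=\operatorname{Im}\big((\bar x_s-\bar x)i\big).
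$$

Projection onto the unit disc is nonexpansive, so $|x_s-x|\le|\tilde x|$. On $\mathcal K$ this gives $|d|\le\varepsilon p+C\delta$ and $|d'|\le C\delta$.

In the rotor frame, (1), (3) and (6) become

$$
L\dot{\tilde I}=-(K+j\omega L)\tilde I+(jK-\omega_rL)\tilde\tau+(Lb^\circ-j)\tilde\omega+d,\qquad J\dot{\tilde\omega}=\tilde I_q-B\tilde\omega. \tag{12}
$$

The real and imaginary parts of the first equation are

$$
\begin{aligned}
L\dot I_d&=-KI_d+L(\omega\tilde I_q-\omega_r\tilde\tau+b^\circ\tilde\omega)+\operatorname{Re}d,\\
L\dot{\tilde I}_q&=-K(\tilde I_q-\tilde\tau)-\omega LI_d-\tilde\omega+\operatorname{Im}d.
\end{aligned}\tag{13}
$$

The load estimate satisfies

$$
\dot{\tilde z}=k\big[-\tilde z+\tilde I_q+BK(\tilde I_q-\tilde\tau)+(1+BK)d'\big].
$$

Combining this with (12) and (13) yields

$$
\dot\psi=k\big[-\tilde z-BL\omega I_d+B\operatorname{Im}d+(1+BK)d'\big]. \tag{14}
$$

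Let $(X_1,\dots,X_5):=(|\psi|,|\tilde I|,|\tilde\omega|,|I_d|,p)$ and $Z:=X_1+kBLX_2+kJX_3$. Then $|\tilde z|\le Z$. Since $|i-jbx|=|\tilde I-j\tilde\tau|$, we also have $\rho\le X_2+Z+C\delta$. From (4) and (12)–(14),

$$
\begin{aligned}
k^{-1}\dot X_1&\le-X_1+kBLX_2+kJX_3+BL\Omega X_4+B\varepsilon X_5+C\delta,\\
(L/K)\dot X_2&\le-X_2+Z+K^{-1}\big(c_rLZ+(1+Lb_M)X_3+\varepsilon X_5\big)+C\delta,\\
(J/B)\dot X_3&\le-X_3+X_2/B,\\
(L/K)\dot X_4&\le-X_4+K^{-1}\big(L(\Omega X_2+c_rZ+b_MX_3)+\varepsilon X_5\big)+C\delta,\\
\dot X_5&\le-X_5+X_2+Z+C\delta.
\end{aligned}
$$

We use a weighted maximum, as in network small-gain theory [19]. By definition, $N=\max_lX_l/\lambda_l$ with

$$
\lambda:=\Big(1,\ 3,\ \frac4B,\ \frac1{4BL\Omega},\ 6\Big).
$$

Condition (7) gives $k(3BL+4J/B)\le1/4$, and therefore $|\tilde z|\le Z\le5N/4$.

In the five inequalities, consider the terms other than $-X_l$ and $C\delta$. By (7), their sums are at most

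$$
\frac34N,\qquad \Big(\frac54+\frac MK\Big)N,\qquad \frac3BN,\qquad \frac MKN,\qquad \frac{17}4N,
$$

respectively. Each coefficient is strictly smaller than the corresponding $\lambda_l$. At almost every time, $\dot N=\dot X_l/\lambda_l$ for an index with $X_l=\lambda_lN$. This proves (9). ∎

*Proof of Proposition 5.* We first claim that there are $\varrho,T,\beta>0$ such that

$$
\int_t^{t+T}\langle a,m(\sigma)\rangle^2\,d\sigma\ge\beta|a|^2\qquad\text{for all }a\in\mathbb C, \tag{15}
$$

whenever $\xi\in\mathcal K$ and $|\tilde R|\le\varrho$ on $[t,t+T]$.

Otherwise, for every $n$ there are a solution, an interval and a unit vector $a_n$ that violate (15) with $(\varrho,T,\beta)=(1/n,\,2n+4h,\,1/n)$. A subsequence produces a limit trajectory with $\tilde R=0$ and $\langle a,m\rangle\equiv0$ for a unit vector $a$. By Proposition 4, its reference vanishes identically. This contradicts the non-resting property and proves the claim.

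On such an interval, let $r:=\max|\tilde R|$ and $A:=\int_t^{t+T}D\,d\sigma$. For $\sigma\in[t,t+T]$, (8) gives

$$
|\tilde x(\sigma)-\tilde x(t)|+|\zeta(\sigma)-\zeta(t)|\le C(\sqrt A+r),\qquad \sqrt{V(\sigma)}\le\sqrt{V(t)}+Cr. \tag{16}
$$

Apply (15) with $a=\tilde x(t)$ and use the first bound in (16):

$$
\beta|\tilde x(t)|^2+T\zeta(t)^2\le\int_t^{t+T}\big(\langle\tilde x(t),m(\sigma)\rangle^2+\zeta(t)^2\big)d\sigma\le C(A+r^2).
$$

Thus $A\ge cV(t)-r^2$. Integrating the first inequality of (8), and using (16) and Young's inequality, we obtain

$$
V(t+T)\le V(t)-\frac\gamma2A+Cr\big(\sqrt{V(t)}+r\big)\le\kappa^2V(t)+Cr^2
$$

for some constant $\kappa\in(0,1)$. Hence $\sqrt{V(t+T)}\le\kappa\sqrt{V(t)}+Cr$.

Choose $c_1>0$ such that $\kappa e^{c_1T}<1$ and such that $c_1$ is smaller than the rate in (9). Iterate the last inequality from $t_1$, and sum the resulting geometric series. On the final incomplete interval, use the second bound in (16), which does not require (15). Since $V$ is bounded on $\mathcal K$, this proves (11) for $\sqrt V$. Inserting that bound into (9) and integrating proves (11) for $N$. ∎

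## References

[1] M. Koteich, A. Maloum, G. Duc, and G. Sandou, "Permanent magnet synchronous drives observability analysis for motion-sensorless control," arXiv:1601.06130, 2016.

[2] R. Ortega, L. Praly, A. Astolfi, J. Lee, and K. Nam, "Estimation of rotor position and speed of permanent magnet synchronous motors with guaranteed stability," *IEEE Trans. Control Syst. Technol.*, vol. 19, no. 3, 2011.

[3] J. Malaizé, L. Praly, and N. Henwood, "Globally convergent nonlinear observer for the sensorless control of surface-mount permanent magnet synchronous machines," in *IEEE Conference on Decision and Control*, 2012.

[4] A. Bobtsov, A. Pyrkin, R. Ortega, S. Vukosavić, A. Stanković, and E. Panteley, "A robust globally convergent position observer for the permanent magnet synchronous motor," *Automatica*, vol. 61, 2015.

[5] J. Choi, K. Nam, A. Bobtsov, A. Pyrkin, and R. Ortega, "Robust adaptive sensorless control for permanent-magnet synchronous motors," *IEEE Trans. Power Electron.*, vol. 32, no. 5, 2017.

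[6] R. Ortega, B. Yi, S. Vukosavić, K. Nam, and J. Choi, "A globally exponentially stable position observer for interior permanent magnet synchronous motors," *Automatica*, vol. 125, 2021.

[7] A. Bosso, I. A. Azzollini, and A. Tilli, "A semi-global hybrid sensorless observer for permanent magnets synchronous machines with unknown mechanical model," arXiv:2002.03635, 2020.

[8] P. Bernard and L. Praly, "Estimation of position and resistance of a sensorless PMSM: A nonlinear Luenberger approach for a nonobservable system," *IEEE Trans. Autom. Control*, vol. 66, no. 2, 2021.

[9] R. Ortega, N. Monshizadeh, P. Monshizadeh, D. Bazylev, and A. Pyrkin, "Permanent magnet synchronous motors are globally asymptotically stabilizable with PI current control," *Automatica*, vol. 98, 2018.

[10] P. Tomei and C. M. Verrelli, "Observer-based speed tracking control for sensorless permanent magnet synchronous motors with unknown load torque," *IEEE Trans. Autom. Control*, vol. 56, no. 6, 2011.

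[11] D. Shah, G. Espinosa-Pérez, R. Ortega, and M. Hilairet, "An asymptotically stable sensorless speed controller for non-salient permanent magnet synchronous motors," *Int. J. Robust Nonlinear Control*, vol. 24, 2014.

[12] C. M. Verrelli, P. Tomei, E. Lorenzani, G. Migliazza, and F. Immovilli, "Nonlinear tracking control for sensorless permanent magnet synchronous motors with uncertainties," *Control Eng. Pract.*, vol. 60, 2017.

[13] A. Bosso, A. Tilli, and C. Conficoni, "A robust sensorless controller-observer strategy for PMSMs with unknown resistance and mechanical model," arXiv:2002.01823, 2020.

[14] Y.-D. Yoon, S.-K. Sul, S. Morimoto, and K. Ide, "High-bandwidth sensorless algorithm for AC machines based on square-wave-type voltage injection," *IEEE Trans. Ind. Appl.*, vol. 47, no. 3, 2011.

[15] J.-M. Coron, "On the stabilization of controllable and observable systems by an output feedback law," *Math. Control Signals Syst.*, vol. 7, 1994.

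[16] A. Loría, E. Panteley, and A. Teel, "A new notion of persistency-of-excitation for UGAS of NLTV systems: Application to stabilisation of nonholonomic systems," in *European Control Conference*, 1999.

[17] B. Mårtensson, "The order of any stabilizing regulator is sufficient a priori information for adaptive stabilization," *Syst. Control Lett.*, vol. 6, 1985.

[18] Z. Artstein, "Uniform asymptotic stability via the limiting equations," *J. Differential Equations*, vol. 27, 1978.

[19] S. Dashkovskiy, B. S. Rüffer, and F. R. Wirth, "Small gain theorems for large scale systems and construction of ISS Lyapunov functions," *SIAM J. Control Optim.*, vol. 48, no. 6, 2010.
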